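\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of mixing for random NLS]{A short proof of exponential mixing\\ for the randomly forced NLS equation}
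\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 37A25, 37L15, 93C20}
\keywords{Exponential mixing; Nonlinear Schr\"odinger equation; Localized damping; Localized noise; Gradient estimate}

\begin{abstract}
Chen, Xiang, Zhang and Zhao proved that the defocusing nonlinear Schr\"odinger equation on the circle, with localized damping and localized bounded noise, mixes exponentially in $H^s$ for every $s\ge1$. We give a short, self-contained proof of their theorem in full. It needs no Bourgain spaces, propagation theorems, observability inequalities or optimal couplings. Both the control property and the asymptotic compactness are drawn from one qualitative fact about the linearized flow in $L^2$, which follows from the Riemann--Lebesgue lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A randomly forced system is \emph{exponentially mixing} if, from every initial state, its law approaches one stationary law exponentially fast. This is hard to establish for dispersive equations, whose flows do not regularize.

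We consider the nonlinear Schr\"odinger (NLS) equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{random}
iu_t+u_{xx}+ia(x)u=|u|^{p-1}u+\eta(t,x),\qquad u(0)=u_0,
\end{equation}
with $p\ge3$ an odd integer. Chen, Xiang, Zhang and Zhao \cite{CXZZ} showed that \eqref{random} mixes exponentially even if the damping $a$ and the noise $\eta$ act only on small intervals. The purpose of this paper is to prove their theorem by elementary means.

\subsection{Setup and main theorem}

Fix $T>0$ and an orthonormal basis $\{\alpha_j;j\in\N^+\}$ of $L^2(0,T)$, and let $e_k=e^{ikx}/\sqrt{2\pi}$. The hypotheses are those of \cite{CXZZ}.

\begin{itemize}
\item[$(\mathbf{S1})$] The functions $a\ge0$ and $\chi$ are smooth and real. They are bounded below by positive constants on nonempty open sets $\mathcal I_1$ and $\mathcal I_2$, respectively.

\item[$(\mathbf{S2})$] For $t\in[nT,(n+1)T)$ one has $\eta(t)=\eta_n(t-nT)$, where
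\[
\eta_n(t,x)=\chi(x)\sum_{j\in\N^+,\,k\in\Z}b_{j,k}\,(\theta^n_{j,k,1}+i\theta^n_{j,k,2})\,\alpha_j(t)e_k(x),\qquad b_{j,k}\ge0 .
\]
The random variables $\theta^n_{j,k,l}\in[-1,1]$ are independent, with densities $\rho_{j,k,l}\in C^1([-1,1])$ such that $\rho_{j,k,l}(0)>0$.
\end{itemize}
The size of the noise and the energy are measured by
\[
B(r)=\sum_{j,k}b_{j,k}^2\jb{k}^{2r},\qquad
E(u)=\int_\T\Big(\frac{|u|^2}{2}+\frac{|u_x|^2}{2}+\frac{|u|^{p+1}}{p+1}\Big).
\]

\begin{mainthm}
Assume $(\mathbf{S1})$, $(\mathbf{S2})$ and let $B_0>0$. There is $N\in\N^+$, depending only on $B_0,T,p,a,\chi$ and $\{\alpha_j\}$, with the following property. If $s\ge1$, $\sigma>0$,
\begin{equation}\label{noise}
B(s+\sigma)\le B_0\qquad\text{and}\qquad b_{j,k}\ne0\ \text{ for }j,|k|\le N,
\end{equation}
then the Markov chain $u_n=u(nT)$ has exactly one invariant probability measure $\mu$ on $H^s$, and the support of $\mu$ is bounded in $H^{s+\sigma}$. Furthermore, for some $C,\gamma>0$,
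\[
\|\mathscr D(u_n)-\mu\|_L^*\le V_s(u_0)e^{-\gamma n},\qquad u_0\in H^s,\ n\in\N .
\]
Here $\mathscr D(u_n)$ is the law of $u_n$, $\|\cdot\|_L^*$ is the dual-Lipschitz distance in $H^s$, and
\[
V_s(u_0)=\begin{cases}
C(1+E(u_0)),& s=1,\\
C(1+\|u_0\|_{H^s})\exp\big(CE(u_0)^{(p-1)/2}\big),& s>1.
\end{cases}
\]
\end{mainthm}

\begin{remark}
This contains the Main Theorem of {\rm\cite{CXZZ}}. The prefactor there is the same for $s=1$, and for $s>1$ it is
\[
C(1+\|u_0\|_{H^s})^{C(1+E(u_0))^{(p-1)\lceil4s-3\rceil/2}}.
\]
With $C$ enlarged, this dominates $V_s$: the latter is bounded when $\|u_0\|_{H^s}\le1$, and otherwise $e\le(1+\|u_0\|_{H^s})^2$. The proof also shows that $N$ does not depend on $s$ or $\sigma$. As in {\rm\cite{CXZZ}}, neither $N$ nor $\gamma$ is explicit.
\end{remark}

\subsection{Prior works}

\subsubsection{Parabolic equations}
Hairer and Mattingly \cite{HM06,HM08} obtained a spectral gap for the 2D Navier--Stokes system from a gradient estimate, which they proved by controlling the linearized equation and integrating by parts in the noise. Section~\ref{sec-L2} is a bounded-noise version of their argument. Inequalities of this type go back to Doeblin and Fortet \cite{DF}. For bounded noise, mixing was derived from controllability and coupling by Shirikyan \cite{Shi} and by Kuksin, Nersesyan and Shirikyan \cite{KNS}.

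\subsubsection{Wave equations}
Liu, Wei, Xiang, Zhang and Zhao \cite{LWXZZ} introduced the criterion based on exponential asymptotic compactness that is applied in \cite{CXZZ}. R.~Liu and K.~Lu \cite{LL} treated Brownian forcing with strictly positive damping. They work in a norm weaker than the energy norm and split the propagator into a contraction and a compact operator. The compact part is cancelled by finitely many noise directions, chosen through a partition of unity, and the strong norm is recovered at the end. We follow this plan, and the patching argument of Section~\ref{sec-patch} appears in \cite{LL}.

\subsubsection{Schr\"odinger equations}
Debussche and Odasso \cite{DO} proved polynomial mixing for constant damping and white noise. After \cite{CXZZ}, Chen, Xiang and Zhang \cite{CXZ} treated a noise acting on two Fourier modes. They show with Bourgain spaces that the linearization in $H^1$ along more regular trajectories is a contraction up to a compact operator, and they rely on \cite{CXZZ} for the global dynamics. Liu, Lu and Shi \cite{LLS} used a contraction-plus-compact splitting in $L^2$ to prove polynomial mixing for the cubic equation on $\T^3$, with constant damping and Brownian forcing. None of these results contains the Main Theorem, and we know of no earlier proof of it besides that of \cite{CXZZ}.

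\subsection{Difficulties and the strategy}

As observed in \cite{CXZZ}, the high frequencies of a perturbation decay uniformly only if the reference trajectory is smoother than the perturbation. That paper measures perturbations in $H^s$. It must therefore first build an attracting set in $H^{s+\sigma}$, which it does through the nonlinear smoothing of \cite{ET,McC}.

We measure perturbations in $L^2$, so the energy bound already supplies the extra regularity. The main new point is that the resulting $L^2$ statement also yields the higher regularity. For a suitable Fourier multiplier $I$, the function $Iu$ solves the linearized equation up to lower-order terms. One estimate on $Iu$ then gives asymptotic compactness for all $s$ and $\sigma$, without induction. The two proofs compare as follows.

\begin{center}\small
\begin{tabular}{p{2.9cm}p{5.8cm}p{5cm}}
\toprule
Step & In \cite{CXZZ} & Here\\
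\midrule
Energy decay & Nonlinear Carleman estimate and flux estimate & An explicit Lyapunov functional (Lemma~\ref{lem-lyap})\\[2pt]
High frequencies & Bourgain spaces, resonant decomposition, an equivalent norm & The Riemann--Lebesgue lemma (Lemma~\ref{lem-HF})\\[2pt]
Low frequencies & Unique continuation, propagation theorems, observability, HUM & Unique continuation alone (Lemma~\ref{lem-dense})\\[2pt]
$H^s$ dynamics & Nonlinear smoothing, inductions on $s$ and on $\sigma$ & Lemma~\ref{lem-HF} again, and a Leibniz rule (Lemma~\ref{lem-leibniz})\\[2pt]
Probability & Optimal couplings, transformations of measures, the criterion of \cite{LWXZZ} & One integration by parts (Lemma~\ref{lem-grad})\\
\bottomrule
\end{tabular}
\end{center}

Several tools are borrowed. Morawetz multipliers were used for this equation, together with Carleman estimates, by Le Balc'h and Martin \cite{LM}, whose treatment of $a'$ we adapt. An energy--virial functional appears in Lafontaine and Shakarov \cite{LS}. The truncated multiplier is modeled on the $I$-method \cite{CKSTT}, and Lemma~\ref{lem-leibniz} is an easy relative of the Leibniz rule of \cite{KPV}. One linear Carleman inequality remains. It is a Gaussian-weight inequality of the kind found in Treves \cite{Tre} and in \cite{EKPV}. All of these are proved below in the form we need.

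\subsection{Organization of the paper}
Section~\ref{sec-diss} constructs an absorbing set in $H^1$. Section~\ref{sec-control} studies the linearized equation in $L^2$, and Section~\ref{sec-Hs} applies the result to the dynamics in $H^s$. The Main Theorem is proved in Section~\ref{sec-mix}. Two brief appendices contain the well-posedness theory and the Carleman inequality.

\subsection{A guide to notations}
All function spaces are regarded as real, and operators are real-linear. We write $(f,g)=\re\int_\T f\bar g$. The symbol $\|\cdot\|$ denotes the norm of $L^2=L^2(\T)$, or the operator norm between $L^2$ spaces. As usual $\jb{k}=(1+k^2)^{1/2}$ and $\|u\|_{H^s}^2=\sum\jb{k}^{2s}|\widehat u(k)|^2$. The projection onto the modes $|k|\le m$ is $P_m$, and $Q_m=1-P_m$. We set $D_T=[0,T]\times\T$, $S(t)=e^{it\partial_x^2}$ and
\[
F(u)=|u|^{p-1}u,\qquad F'(u)v=\tfrac{p+1}2|u|^{p-1}v+\tfrac{p-1}2|u|^{p-3}u^2\bar v .
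\]
Solutions are understood in the sense of Duhamel's formula for $S(t)$. Finally, $\|\mu_1-\mu_2\|_L^*$ is the supremum of $|\int\Psi\,d(\mu_1-\mu_2)|$ over $\Psi\colon H^s\to\R$ with $\sup|\Psi|+\operatorname{Lip}\Psi\le1$, and
\[
\nu=\frac1{2\pi}\int_\T a>0 .
\]

\section{Global dissipation in $H^1$}\label{sec-diss}

This section concerns the deterministic equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+ia(x)u=F(u)+f(t,x),\qquad u(0)=u_0,
\end{equation}
whose well-posedness is recalled in Appendix~\ref{app-GWP}.

\begin{theorem}[Global dissipation]\label{thm-diss}
There are $\beta>0$ and a continuous convex functional $G$ on $H^1$, with $C^{-1}E\le G\le CE$, such that for every $R>0$, $u_0\in H^1$ and $\|f\|_{L^2(0,T;H^1)}\le R$,
\begin{equation}\label{diss}
G(u(t))\le e^{\beta(T-2t)}G(u_0)+C_R\|f\|_{L^2(0,T;H^1)},\qquad 0\le t\le T .
\end{equation}
\end{theorem}

\subsection{A Lyapunov functional}
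Since $a-\nu$ has mean zero, there is a smooth real function $h$ on $\T$ with $h'=(a-\nu)/2$. Put
\[
G(u)=H(u)+J(u)+\frac L2\|u\|^2,\quad
H(u)=\int_\T\Big(\frac{|u_x|^2}2+\frac{|u|^{p+1}}{p+1}\Big),\quad
J(u)=\int_\T h\im(\bar uu_x).
\]
For $L$ large, the quadratic part of $G$ is positive definite and equivalent to $\|u\|_{H^1}^2$. Hence $G$ is convex and comparable to $E$. The role of $J$ is to replace $a$ by its mean in the energy identity. Let $X(u)=iu_{xx}-iF(u)-au$, so that \eqref{NLS} reads $u_t=X(u)-if$.

\begin{lemma}\label{lem-lyap}
If $L$ is large, there is $\beta>0$ such that $DG(u)X(u)\le-2\beta G(u)$ for all $u\in H^3$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-lyap}]
We have $DH(u)v=(F(u)-u_{xx},v)$ and $DJ(u)v=\im\int\bar v\,(2hu_x+h'u)$. Integration by parts gives $(u,X(u))=-\int a|u|^2$ and
\begin{align*}
DH(u)X(u)&=-\int a\big(|u_x|^2+|u|^{p+1}\big)-\int a'\re(\bar uu_x),\\
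DJ(u)X(u)&=(F(u)-u_{xx},\,2hu_x+h'u)-2\int ah\im(\bar uu_x)\\
&=\int h'\Big(2|u_x|^2+\frac{p-1}{p+1}|u|^{p+1}\Big)+\int h''\re(\bar uu_x)-2\int ah\im(\bar uu_x).
\end{align*}
Insert $h'=(a-\nu)/2$ and add. With $c=\frac{p-1}{2(p+1)}\in(0,1)$, this yields
\[
DG(u)X(u)\le-\nu\|u_x\|^2-c\nu\int|u|^{p+1}-L\int a|u|^2+C\int(|a'|+a)|u||u_x|,
\]
where $C$ does not depend on $L$.

For all real $y$ we have $0\le a(x+y)\le a(x)+a'(x)y+\frac12\|a''\|_\infty y^2$. The discriminant gives Glaeser's inequality $|a'|^2\le2\|a''\|_\infty a$. So $|a'|+a\le C\sqrt a$, and the last term above is at most $\frac\nu2\|u_x\|^2+C\int a|u|^2$. For $L$ large we get
\[
DG(u)X(u)\le-\frac\nu2\|u_x\|^2-c\nu\int|u|^{p+1}-\int a|u|^2 .
\]
Finally, integrating $|u(x)|^2\le2|u(y)|^2+4\pi\|u_x\|^2$ against $a(y)\,dy\,dx$ shows that $\|u\|^2\le C(\|u_x\|^2+\int a|u|^2)$. The lemma follows.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm-diss}}

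\begin{proof}[\bf Proof of Theorem~\ref{thm-diss}]
By approximation (Appendix~\ref{app-GWP}) we may take $u_0\in H^3$ and $f\in L^2(0,T;H^3)$. H\"older's inequality gives $|DG(u)v|\le C(G^{1/2}+G^{p/(p+1)})\|v\|_{H^1}$. By Lemma~\ref{lem-lyap} and Young's inequality, for any $\varepsilon>0$,
\[
\frac d{dt}G(u)\le\big(\varepsilon\|f\|_{H^1}-2\beta\big)G(u)+C_\varepsilon\|f\|_{H^1}.
\]
Choose $\varepsilon=\beta\sqrt T/R$, so that $\varepsilon\int_0^T\|f\|_{H^1}\le\beta T$, and apply Gronwall's inequality.
\end{proof}

\subsection{The absorbing set and its trajectories}\label{sec-absorb}
Since $B(1)\le B_0$, there is $R=R(B_0,\chi)$ such that $\|\eta_n\|_{L^2(0,T;H^1)}\le R$ for all values $\theta^n_{j,k,l}\in[-1,1]$. We fix this $R$. A force $f$ is called \emph{admissible} if its pieces $f_n=f(nT+\cdot)$ satisfy $\|f_n\|_{L^2(0,T;H^1)}\le R$. For such forces, iterating \eqref{diss} gives, with $C_1=C_R/(1-e^{-\beta T})$,
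\begin{gather}
G(u_n)\le e^{-\beta Tn}G(u_0)+C_1\max_{j<n}\|f_j\|_{L^2(0,T;H^1)},\label{iter}\\
\|u(t)\|_{H^1}^2\le C\big(e^{-\beta t}E(u_0)+1\big).\label{H1}
\end{gather}
The set
\[
\BB=\{u\in H^1;\ G(u)\le C_1R+1\}
\]
is closed, bounded and convex, and it contains $0$. By \eqref{diss} it is invariant: $u_0\in\BB$ implies $u_1\in\BB$. By \eqref{iter} it is absorbing:
\begin{equation}\label{entry}
u_n\in\BB\qquad\text{for }n\ge n_0:=\big\lceil(\beta T)^{-1}\log(1+G(u_0))\big\rceil .
\end{equation}

Let $\KK$ be the closure in $C(D_T)$ of the set of solutions with $u_0\in\BB$ and $f$ admissible. These solutions are bounded in $C([0,T];H^1)$, and their time derivatives are bounded in $L^2(0,T;H^{-1})$. Thus they are uniformly H\"older in $x$. By interpolation they are also uniformly H\"older in $t$, with values in $H^{3/4}\subset C(\T)$. By the Arzel\`a--Ascoli theorem, \emph{$\KK$ is compact}. It depends only on $R,T,p$ and $a$.

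\section{Control property in $L^2$}\label{sec-control}

For $u\in\KK$, $v_0\in L^2$ and $g\in L^2(D_T)$, consider the linearized equation
\begin{equation}\label{lin}
iv_t+v_{xx}+ia(x)v=F'(u)v+g,\qquad v(0)=v_0 .
\end{equation}
It has the form $iv_t+v_{xx}=Vv+W\bar v+g$, with the continuous potentials
\[
V=\tfrac{p+1}2|u|^{p-1}-ia,\qquad W=\tfrac{p-1}2|u|^{p-3}u^2 .
\]
For $S(-t)v$ this is a linear ordinary differential equation in $L^2$ with bounded coefficients. It is therefore uniquely solvable, forward and backward in time. We write
\[
v(T)=U_uv_0+A_ug .
\]
By Gronwall's inequality, $U_u$ and $A_u$ are bounded and norm-continuous functions of $u\in\KK$.

Let $Z_N\subset L^2(D_T)$ be the complex span of $\{\alpha_je_k;\ j,|k|\le N\}$, and fix $q\in(e^{-\nu T},1)$.

\begin{theorem}[Control property]\label{thm-control}
There are $m,N\in\N^+$ and a Lipschitz map $\Phi\colon\KK\to\mathcal L(L^2,Z_N)$ such that, for all $u\in\KK$,
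\begin{enumerate}
\item[$(1)$] $\|U_uQ_m\|<q$;
\item[$(2)$] $\|U_u-A_u\chi\Phi(u)\|<q$.
\end{enumerate}
\end{theorem}

This $N$ is the integer in the Main Theorem. The proof uses two qualitative lemmas about a single $u$. Uniformity then comes from the compactness of $\KK$.

\subsection{High-frequency dissipation}

\begin{lemma}\label{lem-HF}
For every $u\in\KK$, the operator $U_u$ is the sum of a compact operator and an operator of norm $e^{-\nu T}$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-HF}]
Let $V_0(t)$ be the spatial mean of $V$, and let $\Lambda(t)=\exp(-i\int_0^tV_0)$. Since $\im V_0=-\nu$, we have $|\Lambda(t)|=e^{-\nu t}$. Take $g=0$ and write $v=\Lambda(t)S(t)z$. Then
\[
iz_t=\Gamma(t)z,\qquad \Gamma(t)z:=S(-t)\big[V_1S(t)z+V_2\overline{S(t)z}\big],
\]
where $V_1=V-V_0$ and $V_2=W\bar\Lambda/\Lambda$. It suffices to show that $v_0\mapsto z(T)-v_0$ is compact.

We claim that the operator $K(t)\colon y\mapsto\int_0^t\Gamma(\tau)y\,d\tau$ is compact. It is linear in $(V_1,V_2)$, with norm at most $T(\|V_1\|_\infty+\|V_2\|_\infty)$. The Fej\'er means in $x$ of $V_1$ and $V_2$ converge uniformly on $D_T$, and $V_1$ has no zero mode. So we need only treat the pairs $(V_1,V_2)=(b(t)e^{ilx},0)$ with $l\ne0$, and $(V_1,V_2)=(0,b(t)e^{ilx})$, where $b$ is continuous. In these cases $K(t)$ is complex-linear and antilinear, respectively, and sends $e_k$ to
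\[
\Big(\int_0^tb(\tau)e^{i\tau((k+l)^2-k^2)}d\tau\Big)e_{k+l}
\qquad\text{and}\qquad
\Big(\int_0^tb(\tau)e^{i\tau((l-k)^2+k^2)}d\tau\Big)e_{l-k}.
\]
Both coefficients tend to $0$ as $|k|\to\infty$, by the Riemann--Lebesgue lemma. This proves the claim.

As $t\mapsto K(t)$ is norm-continuous, $\sup_{t\le T}\|Q_mK(t)\|\to0$ when $m\to\infty$. Integration by parts gives
\[
i\,(z(T)-v_0)=K(T)z(T)-\int_0^TK(t)z_t\,dt,
\]
and $\|z\|+\|z_t\|\le C\|v_0\|$ on $[0,T]$. Thus $v_0\mapsto z(T)-v_0$ is the norm limit of the finite-rank operators $v_0\mapsto P_m(z(T)-v_0)$.
\end{proof}

\subsection{Approximate controllability}
The next inequality is proved in Appendix~\ref{app-Carleman}. It applies to $L^2$ functions, so no gain of regularity is needed before using it.

\begin{lemma}\label{lem-Carleman}
Let $\lambda>0$ and $\phi=\lambda x^2/2-\lambda^2(t-T/2)^2$. If $\psi\in L^2(\R^2)$ has compact support and $i\psi_t+\psi_{xx}\in L^2(\R^2)$, then
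\[
2\lambda\|e^\phi\psi\|_{L^2(\R^2)}\le\|e^\phi(i\psi_t+\psi_{xx})\|_{L^2(\R^2)} .
\]
\end{lemma}

\begin{lemma}\label{lem-dense}
For every $u\in\KK$, the space $\{A_u(\chi\xi);\ \xi\in L^2(D_T)\}$ is dense in $L^2$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-dense}]
Let $\varphi_T$ be orthogonal to this space, and let $\varphi\in C([0,T];L^2)$ solve
\[
i\varphi_t+\varphi_{xx}=\bar V\varphi-W\bar\varphi,\qquad\varphi(T)=\varphi_T .
\]
If $v$ solves \eqref{lin}, differentiating $(v,\varphi)=(S(-t)v,S(-t)\varphi)$ gives $\frac d{dt}(v,\varphi)=(-ig,\varphi)$. With $v_0=0$ and $g=i\chi^2\varphi$ we obtain $\int_0^T\|\chi\varphi\|^2=0$. So $\varphi$ vanishes on $(0,T)\times\mathcal I_2$.

After a translation we may assume $0\in\mathcal I_2$. Restrict $\varphi$ to $0<x<2\pi$ and extend it by zero. Since $\varphi$ vanishes near both endpoints, $|i\varphi_t+\varphi_{xx}|\le C|\varphi|$ on $(0,T)\times\R$. Take $\zeta\in C_c^\infty(0,T)$ equal to $1$ for $|t-T/2|\le T/4$. Lemma~\ref{lem-Carleman} with $\psi=\zeta\varphi$ gives
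\[
(2\lambda-C)\|e^\phi\zeta\varphi\|_{L^2(\R^2)}\le\|e^\phi\zeta'\varphi\|_{L^2(\R^2)}\le C'\exp\big(2\pi^2\lambda-\lambda^2T^2/16\big).
\]
On the strip $|t-T/2|\le T/8$ we have $\phi\ge-\lambda^2T^2/64$. Letting $\lambda\to\infty$ shows that $\varphi=0$ there. Uniqueness for the Cauchy problem now gives $\varphi_T=0$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm-control}}\label{sec-patch}

\begin{proof}[\bf Proof of Theorem~\ref{thm-control}]
(1) Every compact operator $K$ on $L^2$ satisfies $\|KQ_m\|\to0$. By Lemma~\ref{lem-HF}, the open sets $\{u\in\KK;\ \|U_uQ_m\|<q\}$ cover $\KK$. They increase with $m$, so one of them equals $\KK$.

(2) Fix $u\in\KK$. The union of the $Z_N$ is dense in $L^2(D_T)$. By Lemma~\ref{lem-dense}, for each $e$ in a real basis of $P_mL^2$ we can approximate $U_ue$ as closely as we wish by $A_u(\chi\xi_e)$, with $\xi_e$ in this union. Define $\Phi_u$ by $\Phi_ue=\xi_e$ and $\Phi_uQ_m=0$. For good enough approximations, (1) gives
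\[
\|U_u-A_u\chi\Phi_u\|\le\|U_uQ_m\|+\|U_uP_m-A_u\chi\Phi_u\|<q .
\]
By continuity, $\|U_{u'}-A_{u'}\chi\Phi_u\|<q$ for all $u'$ in a ball of $\KK$ centered at $u$.

Cover $\KK$ by finitely many such balls, with operators $\Phi_1,\dots,\Phi_r$, and choose $N$ so that all $\Phi_j$ take values in $Z_N$. Let $\kappa_1,\dots,\kappa_r$ be a Lipschitz partition of unity subordinate to the cover. Then $\Phi(u)=\sum_j\kappa_j(u)\Phi_j$ satisfies (2), by convexity of the norm.
\end{proof}

\section{Global dynamics in higher Sobolev spaces}\label{sec-Hs}

We now derive asymptotic compactness from Theorem~\ref{thm-control}(1).

\begin{theorem}[Exponential asymptotic compactness]\label{thm-AC}
Let $s\ge1$ and $\sigma,R'>0$. There are $C>0$ and $q_1\in(0,1)$ with the following property. If $u_0\in\BB\cap H^s$, and $f$ is admissible with $\sup_n\|f_n\|_{L^2(0,T;H^{s+\sigma})}\le R'$, then the solution of \eqref{NLS} satisfies
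\begin{equation}\label{tail}
\|Q_Mu_n\|_{H^s}\le q_1^n\|u_0\|_{H^s}+CM^{-\sigma},\qquad n\in\N,\ M\ge1 .
\end{equation}
If moreover $u_0=0$, then $\|u_n\|_{H^{s+\sigma}}\le C$ for all $n$.
\end{theorem}

Both assertions follow from one bound on $\|Iu_n\|$, where $I$ is the Fourier multiplier with symbol
\[
\omega(k)=\jb{k}^s\min\{\jb{k},M\}^\sigma .
\]
\emph{Convention: in this section no constant depends on $M$.}

\subsection{A Leibniz rule}

\begin{lemma}\label{lem-leibniz}
For $r\ge2$ and $v_1,\dots,v_r\in H^s$,
\[
\Big\|I(v_1\cdots v_r)-\sum_{j=1}^r(Iv_j)\prod_{l\ne j}v_l\Big\|\le C\sum_{j=1}^r\|Iv_j\|_{H^{-1/4}}\prod_{l\ne j}\|v_l\|_{H^1}.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-leibniz}]
The expression on the left is multilinear, with symbol $\omega(\sum_jk_j)-\sum_j\omega(k_j)$. By symmetry, consider frequencies with $|k_1|\ge|k_2|\ge\dots\ge|k_r|$. As a function on $\R$, $\omega$ is even, $\omega(y)/\jb{y}$ is nondecreasing in $|y|$, and
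\[
|\omega'(y)|\le(s+\sigma)\,\omega(y)/\jb{y}\ \text{ a.e.},\qquad \omega(ry)\le r^{s+\sigma}\omega(y).
\]
Hence $|\omega'|\le C\omega(k_1)/\jb{k_1}$ on $[-r|k_1|,r|k_1|]$, and $\omega(k_j)\le\jb{k_2}\omega(k_1)/\jb{k_1}$ for $j\ge2$. The symbol is therefore bounded by
\[
C\omega(k_1)\frac{\jb{k_2}}{\jb{k_1}}\le C\omega(k_1)\jb{k_1}^{-1/4}\prod_{l\ge2}\jb{k_l}^{1/4}.
\]
Now apply Young's inequality $\ell^2*\ell^1\subset\ell^2$ and the bound $\sum_k\jb{k}^{1/4}|\widehat v(k)|\le C\|v\|_{H^1}$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm-AC}}

\begin{proof}[\bf Proof of Theorem~\ref{thm-AC}]
On $[0,T]$ we have $u\in\KK$ and $\|u(t)\|_{H^1}\le C$. The function $w=Iu\in C([0,T];L^2)$ solves the linearized equation \eqref{lin} with source
\[
g=If+\big[IF(u)-F'(u)Iu\big]-i\big[I(au)-aIu\big].
\]
Since $I$ commutes with conjugation, Lemma~\ref{lem-leibniz} applied to $F(u)=u\bar uu\cdots\bar uu$ bounds the first bracket. Applied to $au$ it bounds the second, because $\|Ia\|\le\|a\|_{H^{s+\sigma}}$. Thus
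\[
\|g(t)\|\le C\|w(t)\|_{H^{-1/4}}+C+\|f(t)\|_{H^{s+\sigma}} .
\]
In particular, Gronwall's inequality gives $\|w(t)\|\le C(\|w(0)\|+1)$ on $[0,T]$.

For every $l\ge1$ we have $\|P_lw\|\le\jb{l}^{s+\sigma}\|u\|\le Cl^{s+\sigma}$, and so $\|w\|_{H^{-1/4}}\le l^{-1/4}\|w\|+Cl^{s+\sigma}$. By Theorem~\ref{thm-control}(1),
\begin{align*}
\|w(T)\|&\le\|U_uQ_mw(0)\|+\|U_uP_mw(0)\|+\|A_ug\|\\
&\le(q+Cl^{-1/4})\|w(0)\|+C(m^{s+\sigma}+l^{s+\sigma}).
\end{align*}
Fix $l$ so large that $q_1:=q+Cl^{-1/4}<1$. Since $\BB$ is invariant, we may iterate:
\[
\|Iu_n\|\le q_1^n\|Iu_0\|+C\le q_1^nM^\sigma\|u_0\|_{H^s}+C .
\]
The left side is at least $M^\sigma\|Q_Mu_n\|_{H^s}$, which proves \eqref{tail}. For $u_0=0$, let $M\to\infty$ to obtain the second assertion.
\end{proof}

\section{Exponential mixing}\label{sec-mix}

From now on $N$ is given by Theorem~\ref{thm-control} and \eqref{noise} holds. For all values of the $\theta^n_{j,k,l}$ in $[-1,1]$, the force $\eta$ satisfies the assumptions of Theorem~\ref{thm-AC} with one fixed $R'$. The Markov operator is $\PP\Psi(u_0)=\E\Psi(u_1)$. We first prove mixing on $\BB$ for the $L^2$ distance, and then pass to $H^s$.

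\subsection{Gradient estimate and mixing in $L^2$}\label{sec-L2}
Let $\mathscr C$ be the space of $C^1$ functions $\Psi\colon H^1\to\R$ whose derivative is bounded on bounded sets. By Proposition~\ref{prop-GWP} and dominated convergence, $\PP\mathscr C\subset\mathscr C$. Define
\[
\osc\Psi=\sup_\BB\Psi-\inf_\BB\Psi,\qquad
[\Psi]=\sup\big\{|D\Psi(u)v|;\ u\in\BB,\ v\in H^1,\ \|v\|\le1\big\}.
\]
Note that $v$ is normalized in $L^2$. Since $\BB$ is invariant and convex,
\begin{equation}\label{basic}
\osc\PP\Psi\le\osc\Psi,\qquad |\Psi(u)-\Psi(u')|\le[\Psi]\,\|u-u'\|\quad\text{for }u,u'\in\BB .
\end{equation}

\begin{proposition}\label{prop-L2}
There are $C,\gamma_0>0$ such that $\osc\PP^n\Psi\le Ce^{-\gamma_0n}(\osc\Psi+[\Psi])$ for all $\Psi\in\mathscr C$ and $n\in\N$.
\end{proposition}

The control property enters through the following lemma.

\begin{lemma}[Gradient estimate]\label{lem-grad}
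There is $C_2>0$ such that $[\PP\Psi]\le q[\Psi]+C_2\osc\Psi$ for all $\Psi\in\mathscr C$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-grad}]
After subtracting a constant, we may assume $|\Psi|\le\osc\Psi$ on $\BB$. By \eqref{noise}, the functions $b_{j,k}\alpha_je_k$ and $ib_{j,k}\alpha_je_k$ with $j,|k|\le N$ form a real basis $\xi_1,\dots,\xi_d$ of $Z_N$. Relabeling the random variables, we write
\[
\eta_0=\sum_{l=1}^d\theta_l\,\chi\xi_l+\eta',
\]
where $\theta_1,\dots,\theta_d,\eta'$ are independent and $\theta_l$ has density $\rho_l\in C^1([-1,1])$.

Fix $u_0\in\BB$ and $v\in H^1$ with $\|v\|\le1$, and let $u\in\KK$ be the random trajectory on $[0,T]$. The derivative of $u_1=u(T)$ with respect to $u_0$ in the direction $v$ is $U_uv$, and $\partial_{\theta_l}u_1=A_u(\chi\xi_l)$. Both belong to $H^1$. Expand $\Phi(u)v=\sum_lc_l\xi_l$. Theorem~\ref{thm-control}(2) says that
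\[
U_uv=y+\sum_{l=1}^dc_l\,\partial_{\theta_l}u_1,\qquad y\in H^1,\quad\|y\|\le q .
\]
Consequently
\[
D(\PP\Psi)(u_0)v=\E\big[D\Psi(u_1)y\big]+\sum_{l=1}^d\E\big[c_l\,\partial_{\theta_l}\Psi(u_1)\big].
\]
The first term is at most $q[\Psi]$ in modulus, because $u_1\in\BB$.

The maps $\Phi$ and $\theta_l\mapsto u\in\KK$ are Lipschitz. So $c_l$ is a bounded Lipschitz function of $\theta_l\in[-1,1]$, uniformly in $u_0$, $v$ and the other variables. With those variables frozen,
\[
\Big|\int_{-1}^1c_l\rho_l\,\partial_{\theta_l}\Psi(u_1)\,d\theta_l\Big|
=\Big|\,c_l\rho_l\Psi(u_1)\big|_{-1}^{1}-\int_{-1}^1\Psi(u_1)\,\partial_{\theta_l}(c_l\rho_l)\,d\theta_l\Big|\le C\osc\Psi .
\]
Take expectations and sum over $l$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop-L2}]
Put $C_3=2C_2/(1-q)$ and $|\Psi|_*=\max\{\osc\Psi,[\Psi]/C_3\}$. Suppose that $|\Psi|_*\le1$. By \eqref{basic}, Lemma~\ref{lem-grad} and induction,
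\[
\osc\PP^n\Psi\le1,\qquad[\PP^n\Psi]\le\tfrac{1+q}2\,C_3\qquad\text{for all }n\ge1 .
\]

For every $\varepsilon>0$, the event $\|\eta_0\|_{L^2(0,T;H^1)}<\varepsilon$ has positive probability. Indeed, the tail of the series in $(\mathbf{S2})$ is uniformly small since $B(1)<\infty$, and the finitely many other terms are small with positive probability since $\rho_{j,k,l}(0)>0$. By \eqref{iter} and independence, there are thus $n_1\ge1$ and an event of probability $\delta>0$ on which $\|u_{n_1}\|\le1/(4C_3)$ for every $u_0\in\BB$.

Drive two initial states $u_0,u_0'\in\BB$ by the same noise. Then $|\Psi(u_{n_1})-\Psi(u'_{n_1})|$ is always at most $1$, and by \eqref{basic} it is at most $1/2$ on this event. Hence $\osc\PP^{n_1}\Psi\le1-\delta/2$. By homogeneity,
\[
|\PP^{n_1}\Psi|_*\le\max\big\{1-\tfrac\delta2,\tfrac{1+q}2\big\}\,|\Psi|_*\qquad\text{for all }\Psi\in\mathscr C .
\]
Iterating this and using \eqref{basic} proves the proposition.
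\end{proof}

\subsection{Proof of Main Theorem}

\emph{Step 1: existence and regularity of $\mu$.}
By Theorem~\ref{thm-AC}, the chain started at $0$ stays in $\mathcal Y=\{u\in\BB;\ \|u\|_{H^{s+\sigma}}\le C\}$, a compact subset of $H^s$. The chain is Feller on $H^s$ by Proposition~\ref{prop-GWP}. By the Krylov--Bogolyubov argument, the averages $\frac1n\sum_{j<n}\mathscr D(u_j)$ have a weak limit point $\mu$, which is invariant and supported in $\mathcal Y$.

\medskip
\emph{Step 2: initial states in $\BB\cap H^s$.}
Let $\Psi\colon H^s\to\R$ satisfy $\sup|\Psi|+\operatorname{Lip}\Psi\le1$, and let $M\ge1$. On the finite-dimensional space $P_ML^2$, the function $\Psi$ is $\jb{M}^s$-Lipschitz for the $L^2$ norm. Mollifying there shows that $\Psi\circ P_M$ is a uniform limit of functions in $\mathscr C$ with $\osc\le2$ and $[\,\cdot\,]\le\jb{M}^s$. Proposition~\ref{prop-L2} gives
\[
\osc\PP^n(\Psi\circ P_M)\le CM^se^{-\gamma_0n}.
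\]
Also $|\Psi(u_n)-\Psi(P_Mu_n)|\le\|Q_Mu_n\|_{H^s}$. So for $u_0\in\BB\cap H^s$ and $u_0'\in\mathcal Y$, estimate \eqref{tail} yields
\[
|\PP^n\Psi(u_0)-\PP^n\Psi(u_0')|\le C(1+\|u_0\|_{H^s})q_1^n+CM^{-\sigma}+CM^se^{-\gamma_0n}.
\]
Take $M=e^{\gamma_0n/(s+\sigma)}$ and integrate in $u_0'$ against $\mu$. For some $\gamma\in(0,\beta T]$ we obtain
\begin{equation}\label{mixB}
\|\mathscr D(u_n)-\mu\|_L^*\le C(1+\|u_0\|_{H^s})e^{-\gamma n},\qquad u_0\in\BB\cap H^s .
\end{equation}

\medskip
\emph{Step 3: arbitrary initial states.}
Let $u_0\in H^s$, and let $n_0$ be as in \eqref{entry}. The Markov property and \eqref{mixB} give
\[
\|\mathscr D(u_n)-\mu\|_L^*\le C\big(1+\E\|u_{n_0}\|_{H^s}\big)e^{\gamma n_0}e^{-\gamma n}
\]
for $n\ge n_0$. The same bound holds for $n<n_0$, since the left side is at most $2$. As $\gamma\le\beta T$, we have $e^{\gamma n_0}\le C(1+E(u_0))$.

If $s=1$, then $\|u_{n_0}\|_{H^1}\le C$ and the claimed estimate follows. If $s>1$, we use \eqref{H1}, $n_0\le C(1+E(u_0))$ and $p\ge3$ to get
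\[
\int_0^{n_0T}\big(1+\|u\|_{H^1}^{p-1}\big)\,dt\le C\big(1+E(u_0)^{(p-1)/2}\big).
\]
Then \eqref{growth} gives $\|u_{n_0}\|_{H^s}\le C(1+\|u_0\|_{H^s})\exp(CE(u_0)^{(p-1)/2})$. The factor $1+E(u_0)$ is absorbed by enlarging $C$, and the estimate follows again.

Finally, $\PP^n\Psi\to\int\Psi\,d\mu$ pointwise on $H^s$ for every bounded Lipschitz $\Psi$. Integrating against an arbitrary invariant probability measure shows that this measure equals $\mu$. \qed

\appendix

\section{Global well-posedness}\label{app-GWP}

The following standard facts use only the algebra property of $H^s$.

\begin{proposition}\label{prop-GWP}
Let $s\ge1$, $u_0\in H^s$ and $f\in L^2_{\rm loc}([0,\infty);H^s)$. Then \eqref{NLS} has a unique solution $u\in C([0,\infty);H^s)$, and
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\le\Big(\|u_0\|_{H^s}+\int_0^t\|f\|_{H^s}\Big)\exp\Big(C\int_0^t\big(1+\|u\|_{H^1}^{p-1}\big)\Big).
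\end{equation}
The map $(u_0,f)\mapsto u$ is $C^1$ from $H^s\times L^2(0,T;H^s)$ to $C([0,T];H^s)$. Its derivative sends $(v_0,g)$ to the solution of \eqref{lin} and is bounded on bounded sets.
\end{proposition}

\begin{proof}[\bf Proof of Proposition~\ref{prop-GWP}]
From $\jb{k+l}^s\le C(\jb{k}^s+\jb{l}^s)$ and Young's inequality,
\[
\|vw\|_{H^s}\le C\big(\|v\|_{H^s}\|w\|_{H^1}+\|v\|_{H^1}\|w\|_{H^s}\big).
\]
So $u\mapsto F(u)-iau$ is a polynomial map on $H^s$, bounded by $C(1+\|u\|_{H^1}^{p-1})\|u\|_{H^s}$. Picard iteration gives a unique local solution, and Gronwall's inequality gives \eqref{growth}. The solution therefore persists as long as its $H^1$ norm stays bounded.

For $H^3$ data, $u$ is absolutely continuous with values in $H^1$. The computation proving \eqref{diss} is then valid on the interval of existence, so these solutions are global. By Gronwall's inequality for differences, the solution map on such data is Lipschitz in the $H^1$ norms on $H^1$-bounded sets. Global existence and \eqref{diss} extend to all $H^1$ data by density. The last assertions follow from the implicit function theorem, applied to Duhamel's formula, and from Gronwall's inequality for \eqref{lin}.
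\end{proof}

\section{Carleman estimate}\label{app-Carleman}

\begin{proof}[\bf Proof of Lemma~\ref{lem-Carleman}]
Mollification commutes with $i\partial_t+\partial_x^2$, so we may assume $\psi\in C_c^\infty(\R^2)$. With $w=e^\phi\psi$,
\[
e^\phi(i\psi_t+\psi_{xx})=(Y+D^2)w,\qquad Y=i\big(\partial_t+2\lambda^2(t-T/2)\big),\quad D=\partial_x-\lambda x .
\]
The formal adjoints are $Y^*=i(\partial_t-2\lambda^2(t-T/2))$ and $D^*=-\partial_x-\lambda x$. The operators in $t$ commute with those in $x$, and
\[
[Y^*,Y]=-4\lambda^2,\qquad[D^*,D]=2\lambda,\qquad[D^{*2},D^2]=4\lambda(D^*D+DD^*)=8\lambda DD^*+8\lambda^2 .
\]
Therefore, with norms in $L^2(\R^2)$,
\[
\|(Y+D^2)w\|^2=\|(Y+D^2)^*w\|^2+8\lambda\|D^*w\|^2+4\lambda^2\|w\|^2\ge4\lambda^2\|w\|^2 .\qedhere
\]
\end{proof}

\end{document}
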